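\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm,a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\dD}{\mathrm d}
\newcommand{\cT}{\mathcal T}
\newcommand{\fr}{\mathfrak r}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\title[The sharp viscosity threshold for the fine particle limit]{Derivation of the inhomogeneous Euler equations from a fluid-particle model: the sharp viscosity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For sixty years, a gas loaded with fine dust has been modelled as a single fluid of increased density. This approximation is commonly used at high Reynolds number, whereas its rigorous derivations keep the viscosity fixed. A basic question is left unanswered:
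\begin{center}
how much viscosity does the single fluid approximation require?
\end{center}
We answer it in Sobolev spaces for the Vlasov-Navier-Stokes system with particle response time $\eps$ and vanishing viscosity $\nu$. If $\nu\gtrsim\eps^2$, solutions are uniformly bounded in $H^s$ on a fixed time interval and converge to the inhomogeneous Euler equations at rate $\eps+\nu$. If $\nu=o(\eps^2)$, the uniform bound fails instantaneously, even near a smooth steady vortex. For the Vlasov-Euler system, $\nu=0$, we justify the limit for analytic data and prove that no uniform Sobolev estimate holds, whatever fixed loss of derivatives is allowed. All these results come from one set of coordinates, in which the compressibility of the particle phase is explicit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The modern theory of dusty gases begins with P. Saffman \cite{Saffman}, who observed in 1962 that sufficiently fine dust follows the gas and merely adds to its inertia. F. Marble \cite{Marble} developed this idea systematically, and it is now a standard tool in the simulation of multiphase flows \cite{BE}. For an incompressible ideal fluid of unit density, it predicts that the dust density $\bar\rho$ and the common velocity $\bar u$ solve the inhomogeneous Euler equations
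\begin{equation}\label{eq:lim}
\partial_t\bar\rho+\bar u\cdot\nabla\bar\rho=0,\qquad
(1+\bar\rho)(\partial_t\bar u+\bar u\cdot\nabla\bar u)+\nabla\bar p=0,\qquad \dv\bar u=0 .
\end{equation}
A finer description keeps track of the distribution $f(t,x,v)$ of particles with position $x\in\T^d=(\R/2\pi\mathbb Z)^d$ and velocity $v\in\R^d$. The particles exchange momentum with the fluid through Stokes' drag:
\begin{equation}\label{eq:VNS}
\left\{
\begin{aligned}
&\partial_tf+v\cdot\nabla_xf+\frac1\eps\dv_v\big[(u-v)f\big]=0,\\
&\partial_tu+u\cdot\nabla u+\nabla p-\nu\Delta u=\frac1\eps\int_{\R^d}(v-u)f\,\dD v,\qquad \dv u=0 .
\end{aligned}\right.
\end{equation}
Here $\eps>0$ is the response time of the particles and $\nu\ge0$ is the inverse Reynolds number. We write $\rho=\int f\,\dD v$. Formally, \eqref{eq:VNS} reduces to \eqref{eq:lim} however $\eps$ and $\nu$ tend to zero. Our purpose is to determine when this is true.

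\medskip
We first review what is known. Global weak solutions to \eqref{eq:VNS} were built by L. Boudin \textit{et al.} \cite{BDGM} for $\nu>0$. Local smooth solutions of such systems were built in \cite{BD,CK}. High friction limits were justified by P.-E. Jabin \cite{Jabin} for a regularized fluid and by R. H\"ofer \cite{Hofer} for a steady Stokes fluid. When the particles also undergo Brownian motion, the theory goes back to T. Goudon \textit{et al.} \cite{GJV}, and recent developments include \cite{CJ,FLQW,LW}. For \eqref{eq:VNS} itself, the closest result is due to D. Han-Kwan and D. Michel \cite{HKM}. They derive the inhomogeneous Navier-Stokes equations for $\nu=1$, assuming that the data are well prepared and that $f(0)$ is small in $L^1_vL^\infty_x$. A monokinetic model with a viscous fluid is treated in \cite{LSZ}, and an inviscid limit at fixed friction, with Brownian motion, in \cite{LNSW}. To our knowledge, the passage from \eqref{eq:VNS} to \eqref{eq:lim} had been neither justified nor obstructed for any choice of $\nu=\nu(\eps)\to0$, including $\nu=0$.

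\medskip
We now explain our approach at a formal level. In his study of bacterial chemotaxis, A. Blaustein \cite{Blaustein} handles an internal variable which relaxes at rate $1/\eps$ towards a signal $M$. His idea is to measure this variable from the solution $N$ to $D_tN=(M-N)/\eps$, rather than from $M$, so that the gradient hidden in the stiff term becomes explicit. In \eqref{eq:VNS} the relaxing variable is $v$ and the signal is $u$. The transport is performed by $N$ itself, so we solve
\begin{equation}\label{eq:N}
\partial_tN+N\cdot\nabla N=\frac{u-N}\eps,\qquad \partial_tn+\dv(nN)=0 .
\end{equation}
The unknowns depend on a label $y$, which encodes the initial velocity and is distributed according to a probability density $q$. Writing $\av g=\int g\,q\,\dD y$, we recover the distribution function as
\begin{equation}\label{eq:rep}
f(t,x,\cdot)=\av{n(t,x,\cdot)\,\delta_{N(t,x,\cdot)}} .
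\end{equation}
Superpositions of this kind were used by E. Grenier \cite{Grenier} in the quasineutral limit. They have recently been developed for fluid-particle models in \cite{BEH,Lemarie}.

Since $\dv u=0$, the stiff forcing disappears from the divergence of \eqref{eq:N}:
\begin{equation}\label{eq:div}
(\partial_t+N\cdot\nabla)\dv N+\frac1\eps\dv N=-\tr\big[(\nabla N)^2\big].
\end{equation}
This is an exact form of Maxey's approximation $\dv N\approx-\eps\tr[(\nabla u)^2]$, see \cite{Maxey}. It shows that the density loses one derivative with respect to $u$, but only through $\eps\nabla u$. The viscosity controls $\sqrt\nu\,\nabla u$, which suggests the threshold $\nu\sim\eps^2$.

This loss of derivative can feed an instability. Consider the rigid rotation $\bar u=x^\perp$ with $\bar\rho=1$. The particles drift outwards with velocity $\eps x$. A vorticity wave $\hat\omega e^{im\theta}$ modulates this centrifugation and creates a density wave $\eps\hat he^{im\theta}$, whose drag creates vorticity in turn. For large $m$ one finds, in the rotating frame,
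\begin{equation}\label{eq:formal}
2\hat\omega'=-i\eps m\,\hat h-\nu m^2|x|^{-2}\hat\omega,\qquad \hat h'=-2\hat\omega .
\end{equation}
Without viscosity the growth rate is $\sqrt{\eps m/2}$. It is bounded uniformly in $m$ and $\eps$ exactly when $\nu\gtrsim\eps^2$. This mechanism belongs to the family of streaming, or resonant drag, instabilities found in astrophysics by A. Youdin and J. Goodman \cite{YG} and by J. Squire and P. Hopkins \cite{SH}. Theorems \ref{th:1} and \ref{th:2} establish both sides of this picture for the nonlinear system.

\section{Assumptions and main results}

Throughout, $d\in\{2,3\}$, $s\ge3$ is an integer, and $\nu=\nu(\eps)\in[0,1]$ tends to zero with $\eps$. We omit the dependence of data and solutions on $\eps$. The Leray projector is denoted by $\PP$. We fix a probability density $q\in C_c^\infty(\R^d)$ which is positive on the closed unit ball, and we set
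\[
\|g\|_k=\sup_{y\in\operatorname{supp}q}\|g(\cdot,y)\|_{H^k(\T^d)} .
\]
The initial data are a smooth divergence free field $u_0$ and a distribution $f_0$ of the form
\begin{equation}\label{eq:data}
f_0\big(x,N_0(x)+\ell y\big)=\ell^{-d}\,q(y)\,n_0(x,y),
\end{equation}
where $\ell>0$, and where $N_0$ and $n_0\ge0$ are smooth. Accordingly, \eqref{eq:N} is solved with $N(0)=N_0+\ell y$ and $n(0)=n_0$. We assume that, for some $K\geq1$ independent of $\eps$,
\begin{equation}\label{hyp:s}
\ell+\|u_0\|_s+\|n_0\|_s+\|N_0\|_s+\eps\|N_0\|_{s+1}\le K .
\end{equation}
Taking $N_0=0$ covers any fixed nonnegative $f_0\in C_c^\infty(\T^d\times\R^d)$, while small values of $\ell$ give nearly monokinetic data. In the inviscid case we also use the analyticity condition
\begin{equation}\label{hyp:an}
|u_0|_{1/K}+|n_0|_{1/K}+|N_0|_{1/K}\le K,\qquad\text{where}\quad |g|_r=\sum_{\alpha\in\mathbb N^d}\frac{r^{|\alpha|}}{\alpha!}\|\partial_x^\alpha g\|_s .
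\end{equation}

We take two classical facts for granted. First, fix $\eps>0$ and $\nu\ge0$. The coupling in \eqref{eq:VNS} has order zero and $f$ is compactly supported in $v$. The energy method, as in \cite{BD,CK}, therefore gives a unique smooth solution on a maximal interval $[0,T^\eps)$, and $\|u(t)\|_3$ is unbounded if $T^\eps<\infty$. Second, for $H^s$ data with $\bar\rho(0)\ge0$, system \eqref{eq:lim} has a solution in $C([0,T];H^s)\cap C^1([0,T];H^{s-1})$, where $T$ and the norm of the solution depend only on the norm of the data \cite{BV,Danchin}.

Momentum is exchanged between the phases during an initial layer. The data for \eqref{eq:lim} are thus $\bar\rho(0)=\rho(0)$ and the divergence free field $\bar u(0)$ determined by
\begin{equation}\label{eq:data:lim}
\PP\big[(1+\rho(0))\bar u(0)\big]=\PP\Big[u_0+\int vf_0\,\dD v\Big].
\end{equation}
This field exists and is bounded in $H^s$ by Lemma \ref{lem:coer}. Our first result justifies the limit.

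\begin{theorem}\label{th:1}
Assume \eqref{hyp:s} and one of the following conditions:
\begin{itemize}
\item[(a)] $\nu\ge\eps^2/K$;
\item[(b)] $\nu=0$ and \eqref{hyp:an} holds.
\end{itemize}
There are $T,\eps_0,C>0$, depending only on $K,s,q$, such that for $\eps\le\eps_0$ we have $T^\eps>T$ and, on $[0,T]$,
\begin{equation}\label{eq:unif}
\|u\|_s+\|\rho\|_s\le C .
\end{equation}
Moreover, for all $t\in[0,T]$, it holds $\|\rho-\bar\rho\|_{L^2}\le C(\eps+\nu)$ and
\[
\|u-\bar u\|_{L^2}+\Big(\iint|v-\bar u|^2f\,\dD x\,\dD v\Big)^{1/2}\le C\big(\eps+\nu+e^{-t/(2\eps)}\big).
\]
\end{theorem}

Our second result shows that condition (a) cannot be weakened, and that Sobolev regularity cannot replace analyticity in (b).

\begin{theorem}\label{th:2}
There is a smooth steady solution $\bar u$ to \eqref{eq:lim}, with $\bar\rho=1$, which has the following property. Let $\sigma\ge8$ be an integer and assume one of the following conditions:
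\begin{itemize}
\item[(i)] $\nu=o(\eps^2)$ and $s=\sigma$;
\item[(ii)] $\nu=O(\eps^{2+\eta})$ for some $\eta>0$, for instance $\nu=0$, and $s=2\sigma-8$.
\end{itemize}
Then there are data satisfying \eqref{hyp:s}, with $n_0=1$, $\ell=\eps^2$ and $\|u_0-\bar u\|_s+\|N_0-\bar u\|_s\to0$, such that for every $T>0$
\[
\sup_{0\le t<\min(T,T^\eps)}\|u(t)\|_{\sigma}\;\underset{\eps\to0}{\longrightarrow}\;+\infty .
\]
\end{theorem}

Both theorems apply along subsequences. For $s\ge8$ they give an exact criterion: \emph{the bound \eqref{eq:unif} holds on a fixed time interval for all data satisfying \eqref{hyp:s} if and only if $\liminf\nu/\eps^2>0$.} In case (ii) about half of the derivatives are lost. Since $\sigma$ is arbitrary, no uniform estimate with a fixed loss of derivatives is possible.

The quantity that blows up is a norm of the fluid velocity, so the obstruction does not depend on our representation of $f$. It occurs for smooth and well prepared data, with uniform dust density and no external force. The main limitation of Theorem \ref{th:2} is that it concerns high norms. It does not exclude convergence in $L^2$ below the threshold.

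\section{A priori estimates}

This section provides the uniform bounds behind Theorem \ref{th:1}. We use the standard calculus inequalities \cite{Majda}
\begin{equation}\label{eq:moser}
\begin{gathered}
\|g_1g_2\|_k\lesssim\|g_1\|_{L^\infty}\|g_2\|_k+\|g_1\|_k\|g_2\|_{L^\infty},\qquad
\|[\partial^\alpha,g\cdot\nabla]g\|_0\lesssim\|\nabla g\|_{L^\infty}\|g\|_{|\alpha|},\\
\|[\partial^\alpha,g_1]g_2\|_0\lesssim\|g_1\|_s\|g_2\|_{|\alpha|-1}\quad\text{for }1\le|\alpha|\le s .
\end{gathered}
\end{equation}
We first check that the coordinates \eqref{eq:N} remain valid as long as $u$ is bounded, and that $\dv N$ gains a factor $\eps$.

\begin{lemma}\label{lem:N}
There are $c_0,C>0$, depending only on $s$, with the following property. Let $T<T^\eps$, $\|N(0)\|_s\le M$, $\|u\|_s\le M$ on $[0,T]$, and $\eps M\le c_0$. Then \eqref{eq:N} has a smooth solution on $[0,T]$, formula \eqref{eq:rep} holds, $\|N\|_s\le2M$, and
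\begin{align}
\|\dv N(t)\|_{s-1}&\le\|\dv N(0)\|_{s-1}+C\eps M^2,\label{eq:div1}\\
\int_0^T\|\dv N\|_s\,\dD t&\le C\eps\|N(0)\|_{s+1}+CM\eps\int_0^T\|u\|_{s+1}\,\dD t .\label{eq:div2}
\end{align}
\end{lemma}

\begin{proof}
Fix $y$. As long as $\|N\|_{H^s}\le3M$, the transport terms in the $H^k$ estimates for \eqref{eq:N} and \eqref{eq:div} contribute a growth rate $CM$, by \eqref{eq:moser}. This is at most $1/(2\eps)$ if $c_0$ is small. Hence
\begin{align*}
\frac{\dD}{\dD t}\|N\|_{H^k}+\frac1{2\eps}\|N\|_{H^k}&\le\frac1\eps\|u\|_{H^k},&&k=s,\ s+1,\\
\frac{\dD}{\dD t}\|\dv N\|_{H^k}+\frac1{2\eps}\|\dv N\|_{H^k}&\le CM\|N\|_{H^{k+1}},&&k=s-1,\ s .
\end{align*}
The first line with $k=s$ gives $\|N\|_{H^s}\le2M$, so $N$ stays smooth on $[0,T]$. We apply Duhamel's formula to the other inequalities and take the supremum in $y$. This gives \eqref{eq:div1} and, after integration in time, \eqref{eq:div2}.

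If $X$ is a trajectory of $N(\cdot,\cdot,y)$, then $(X,N(t,X,y))$ is a characteristic of the Vlasov equation. Moreover $n(t,\cdot,y)$ is the image of $n_0(\cdot,y)$ under the flow of $N(\cdot,\cdot,y)$. Formula \eqref{eq:rep} holds at $t=0$ by \eqref{eq:data}, and therefore at all times.
\end{proof}

We introduce the rescaled slip velocity $S=(N-u)/\eps$ and the projected drag $Y=\PP\av{nS}$. By \eqref{eq:rep}, we have $\rho=\av n$ and
\begin{equation}\label{eq:u}
\partial_tu+\PP(u\cdot\nabla u)-\nu\Delta u=Y .
\end{equation}
Subtracting this from \eqref{eq:N} gives
\begin{equation}\label{eq:S}
\eps\partial_tS+S+Y=R,\qquad R:=\PP(u\cdot\nabla u)-N\cdot\nabla N-\nu\Delta u .
\end{equation}
We multiply by $n$, average in $y$ and project, to obtain
\begin{equation}\label{eq:Y}
\eps\partial_tY+\PP\big[(1+\rho)Y\big]=R_Y,\qquad R_Y:=\PP\av{nR-\dv(nN)\,(N-u)} .
\end{equation}
The next lemma shows that the stiff operator in \eqref{eq:Y} is coercive, whatever the size of $\rho$.

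\begin{lemma}\label{lem:coer}
For every $K_1>0$ there is $\beta\in(0,1]$ such that the scalar products $(g_1,g_2)_k=\sum_{|\alpha|\le k}\beta^{2|\alpha|}\int\partial^\alpha g_1\cdot\partial^\alpha g_2\,\dD x$ satisfy
\[
\big(\PP[(1+\rho)g],g\big)_k\ge\tfrac12(g,g)_k
\]
whenever $0\le k\le s$, $\dv g=0$, $\rho\ge0$ and $\|\rho\|_s\le K_1$. In particular, $\PP(1+\rho)$ has a uniformly bounded inverse on divergence free $H^k$ fields.
\end{lemma}

\begin{proof}
Since $\rho\ge0$, the left-hand side is at least $(g,g)_k+\sum\beta^{2|\alpha|}\int[\partial^\alpha,\rho]g\cdot\partial^\alpha g\,\dD x$. By \eqref{eq:moser}, the sum is at most $CK_1\beta\,(g,g)_k$ in absolute value, so it suffices to take $\beta$ small. The last claim follows from the Lax-Milgram theorem.
\end{proof}

We can now close the estimates above the threshold. The initial layer makes a contribution of order one. We therefore bound the density, the slip velocity and the fluid velocity in this order.

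\begin{proposition}\label{prop:sob}
Under \eqref{hyp:s} and condition {\rm(a)}, there are $T,\eps_0,C>0$ such that, for $\eps\le\eps_0$, we have $T^\eps>T$ and
\begin{equation}\label{eq:apriori}
\sup_{[0,T]}\big(\|u\|_s+\|N\|_s+\|n\|_s\big)+\int_0^T\|S\|_{s-1}\,\dD t\le C .
\end{equation}
\end{proposition}

\begin{proof}
Let $M\ge2\|u_0\|_s+\|N(0)\|_s$ be a constant to be chosen, and let $\eps\le\min(1,c_0/M)$. Suppose that, for some $T_1\le T\le1$ with $T_1<T^\eps$,
\begin{equation}\label{eq:boot}
\sup_{[0,T_1]}\|u\|_s^2+\nu\int_0^{T_1}\|u\|_{s+1}^2\,\dD t\le M^2 .
\end{equation}
Below, $T$ is small in terms of $K$ and $M$, while $C_K,K_1,K_2,K_3$ do not depend on $M$.

Condition (a) gives $\eps\int_0^{T_1}\|u\|_{s+1}\,\dD t\le\sqrt{KT}\,M$. This is the only place where it is used. By \eqref{eq:div2} and \eqref{hyp:s}, we deduce $\int_0^{T_1}\|\dv N\|_s\,\dD t\le CK+CM^2\sqrt{KT}$. The $H^s$ estimate for the continuity equation then yields
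\[
\|n(t)\|_s\le K\exp\Big(C\int_0^t\big(\|N\|_s+\|\dv N\|_s\big)\dD\tau\Big)\le K_1 .
\]

Next, we have $\|R\|_{s-1}+\|R_Y\|_{s-1}\le C_K(M^2+\nu\|u\|_{s+1})$. The time integral of this quantity is at most $C_K(M^2T+M\sqrt T)\le1$. Initially, $\eps\|S(0)\|_{s-1}+\eps\|Y(0)\|_{s-1}\le C_K$. Lemma \ref{lem:coer} applied to \eqref{eq:Y} gives
\[
\|Y(t)\|_{s-1}\le C_K\Big(e^{-\frac t{2\eps}}\|Y(0)\|_{s-1}+\frac1\eps\int_0^te^{-\frac{t-\tau}{2\eps}}\|R_Y\|_{s-1}\,\dD\tau\Big).
\]
We integrate in time and use Duhamel's formula in \eqref{eq:S}, which gives $\int_0^{T_1}\|S\|_{s-1}\,\dD t\le K_2$.

Finally, consider the energy
\[
E=\sum_{|\alpha|\le s}\int\big(|\partial^\alpha u|^2+\av{n|\partial^\alpha N|^2}\big)\dD x .
\]
In its time derivative, the leading drag terms add up to $\av{n\,\partial^\alpha S\cdot\partial^\alpha(u-N)}=-\eps\av{n|\partial^\alpha S|^2}\le0$. Using the continuity equation for $n$, we find
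\begin{align*}
\frac12\frac{\dD E}{\dD t}+\nu\|\nabla u\|_s^2
&\le\sum_{|\alpha|\le s}\int\Big(\big(\av{[\partial^\alpha,n]S}-[\partial^\alpha,u\cdot\nabla]u\big)\cdot\partial^\alpha u-\av{n\,[\partial^\alpha,N\cdot\nabla]N\cdot\partial^\alpha N}\Big)\dD x\\
&\le CK_1\|S\|_{s-1}\sqrt E+C_KM^3 .
\end{align*}
We integrate in time, with $M^3T\le1$, and absorb $CK_1K_2\sup\sqrt E$ by Young's inequality. The left-hand side of \eqref{eq:boot} is then at most $K_3^2$. We choose $M\ge2K_3$, and then $T$ and $\eps_0$. A continuity argument and the continuation criterion conclude the proof.
\end{proof}

Without viscosity, the loss of derivative is paid for by a decreasing radius of analyticity, as in \cite{Grenier}. The radius must be small so that the stiff operator remains coercive.

\begin{proposition}\label{prop:an}
The conclusion of Proposition \ref{prop:sob} also holds under \eqref{hyp:s} and condition {\rm(b)}.
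\end{proposition}

\begin{proof}
In the definition of $|\cdot|_r$, we replace the $H^s$ norm by the equivalent norm of Lemma \ref{lem:coer} with $K_1=K$. Constants $C$ depend only on $K,s,q$. Leibniz' rule gives $|g_1g_2|_r\le C|g_1|_r|g_2|_r$, and we have $\partial_r|g|_r=\sum_i|\partial_ig|_r$. Let $r(t)=r_0-\Lambda t$ and $T=r_0/(2\Lambda)$, with $r_0\le1/(2K)$. At radius $r=r(t)$, set
\[
X=|u|_r+|N|_r+|n|_r,\qquad X_1=\partial_r\big(|u|_r+|N|_r+|n|_r\big).
\]
We first argue a priori, assuming $X(t)+\Lambda\int_0^tX_1\le M$ with $M\geq1$.

The quantity $Q=|u\cdot\nabla u|_r+|N\cdot\nabla N|_r+|\dv(nN)|_r$ satisfies $Q\le CMX_1$. Hence $\int_0^tQ\le CM^2/\Lambda$, and so $|\rho(t)-\rho(0)|_{r(t)}\le CM^2/\Lambda$. In \eqref{eq:Y} we write $\rho=\rho(0)+(\rho-\rho(0))$ and apply $\partial^\alpha$. We use Lemma \ref{lem:coer} for the term $\PP[(1+\rho(0))\partial^\alpha Y]$ and sum over $\alpha$. The terms in which $\rho(0)$ is differentiated carry a factor $r\le r_0$, so that
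\[
\eps\frac{\dD}{\dD t}|Y|_r+\frac12|Y|_r\le C\Big(r_0+\frac{M^2}\Lambda\Big)|Y|_r+CMQ .
\]
We fix $r_0$ small, and $\Lambda$ large in terms of $M$. As $\eps|Y(0)|_{r_0}+\eps|S(0)|_{r_0}\le C$, we get $\int_0^t|Y|_r\le C$. Then \eqref{eq:S} gives $\int_0^t|S|_r\le C$. Equations \eqref{eq:N} and \eqref{eq:u} yield
\[
\frac{\dD X}{\dD t}+\Lambda X_1\le Q+|S|_r+|Y|_r .
\]
Thus $X(t)+\Lambda\int_0^tX_1\le C$, and the choice $M=2C$ closes the estimate.

To make this rigorous, project the data and the nonlinear terms of \eqref{eq:N} and \eqref{eq:u} on the Fourier modes $|\xi|\le k$. This gives an ordinary differential equation in a Banach space, for which all the above norms are finite. The projection is orthogonal and changes the data by $O(1/k)$ in $|\cdot|_{r_0}$, so the estimates hold for large $k$. The difference $g$ between the approximations of orders $k$ and $k'>k$ satisfies, at radius $r(t)/2$,
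\[
\frac{\dD}{\dD t}|g|_{r/2}+\Big(\frac\Lambda2-CM\Big)\sum_i|\partial_ig|_{r/2}\le C_{\eps}\big(|g|_{r/2}+k^{-1}\big).
\]
For $\Lambda\ge2CM$, the approximations therefore converge to a solution of \eqref{eq:N} and \eqref{eq:u} on $[0,T]$. Through \eqref{eq:rep} it defines a smooth solution to \eqref{eq:VNS}, which is ours by uniqueness.
\end{proof}

\section{Amplification of short waves}\label{sec:waves}

This section prepares the proof of Theorem \ref{th:2}. We assume that the solution stays bounded, and deduce that the unstable component of its initial datum must be very small. This strategy comes from the theory of ill-posed Cauchy problems \cite{Metivier,LMX}.

We work with $d=2$. If $d=3$, we take data independent of $x_3$. The solution then shares this property, and $n$ and the horizontal parts of $u$ and $N$ solve the planar equations \eqref{eq:N} and \eqref{eq:u}.

Let $\theta$ be the polar angle and $\mathcal A=\{1<|x|<2\}$. Let $\bar u=\Omega(|x|)x^\perp$, where $\Omega$ is smooth, equals $1$ on $[0,2]$ and vanishes beyond $3$. This is a steady solution to \eqref{eq:lim} with $\bar\rho=1$. The field $\bar S=-\bar u\cdot\nabla\bar u$ is a gradient, and $\bar S=x$ on $\mathcal A$. We fix a nonzero real radial function $\zeta\in C_c^\infty(\mathcal A)$ and choose
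\begin{equation}\label{eq:bad}
u_0=\bar u+\delta m^{-2}\nabla^\perp(\zeta\cos m\theta),\qquad N_0=u_0+\eps\bar S,\qquad n_0=1,\qquad\ell=\eps^2 .
\end{equation}
Here $m$ is an integer. We set $\kappa=\eps m$ and $L=\eps^{\gamma-1}$, and we choose the parameters and a remainder level $\fr$ as follows.
\begin{itemize}
\item In case (i), $\kappa\to\infty$ so slowly that $\kappa\le|\log\eps|^3$ and $\kappa^4\nu/\eps^2\to0$. We take
\[
\delta=\kappa^{-2}m^{1-\sigma},\qquad\gamma=\tfrac1{8\sigma},\qquad\fr=L^{8-2\sigma}+\nu m^{3-\sigma}.
\]
\item In case (ii), $m=\lfloor|\log\eps|^3/\eps\rfloor$. We take
\[
\delta=\eps^{2\sigma-17/2},\qquad\gamma=\min\big(\tfrac1{8\sigma},\tfrac\eta2\big),\qquad\fr=L^{8-2\sigma}.
\]
\end{itemize}
Note that $L^{8-2\sigma}\le\eps^{2\sigma-33/4}$ and $\sigma\ge8$. In both cases, for every $T>0$, we therefore have
\begin{equation}\label{eq:param}
\kappa\,\delta m^{s-1}\to0,\qquad\fr=o(\delta),\qquad\sqrt\kappa\,e^{-T\sqrt{\kappa/8}}\,m^{1-\sigma}=o(\delta).
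\end{equation}
Since $\|u_0-\bar u\|_k\lesssim\delta m^{k-1}$ and $s\ge\sigma$, the data have all the properties listed in Theorem \ref{th:2}, and $\|u_0-\bar u\|_{\sigma-3}\lesssim\eps$.

In the rest of this section we suppose that, for some $T,M>0$ and along a sequence $\eps\to0$,
\begin{equation}\label{hyp:abs}
T^\eps>T\qquad\text{and}\qquad\sup_{[0,T]}\|u\|_\sigma\le M .
\end{equation}
Implicit constants are independent of $\eps$, $t$ and $y$. We write $n=1+\eps h$ and
\[
w=u-\bar u,\qquad\omega=\curl u,\qquad b=\dv S,\qquad c=\curl S,\qquad W=\curl N=\omega+\eps c .
\]
The first step is to show that \eqref{hyp:abs} keeps the solution close to the vortex in lower norms.

\begin{lemma}\label{lem:low}
On $[0,T]$ it holds
\[
\|N\|_\sigma+\|b\|_{\sigma-1}+\|h\|_{\sigma-1}+\|S\|_{\sigma-2}\lesssim1,\qquad
\|w\|_{\sigma-3}+\|N-\bar u\|_{\sigma-3}+\|S-\bar S\|_{\sigma-4}\lesssim\eps .
\]
\end{lemma}

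\begin{proof}
We have $\dv N=\eps b$ and $S(0)=\bar S+\eps y$. Lemma \ref{lem:N}, with index $\sigma$, thus bounds $N$ and $b$. The bound on $h$ follows from $(\partial_t+N\cdot\nabla)h=-(1+\eps h)b$ and $h(0)=0$. With $\Pi=\PP\av\cdot$, equation \eqref{eq:S} reads
\begin{equation}\label{eq:S2}
\eps\partial_tS+(1+\Pi)S=R-\Pi[h(N-u)] .
\end{equation}
Since $\Pi$ is a bounded projector, we have
\begin{equation}\label{eq:proj}
e^{-\tau(1+\Pi)}=e^{-\tau}(1-\Pi)+e^{-2\tau}\Pi .
\end{equation}
The right-hand side of \eqref{eq:S2} is bounded in $H^{\sigma-2}$, hence so is $S$.

Next, the field $U=\frac12(u+\Pi N)=u+\frac\eps2\Pi S$ is bounded in $H^\sigma$ and solves
\[
2\partial_tU+\PP\big(u\cdot\nabla u+\av{N\cdot\nabla N}\big)=\nu\Delta u+\eps\Pi[hS].
\]
Therefore $z=U-\bar u$ satisfies $\partial_tz+\PP(U\cdot\nabla z+z\cdot\nabla\bar u)=O(\eps)$ and $z(0)=O(\eps)$ in $H^{\sigma-3}$. The energy estimate gives $\|z\|_{\sigma-3}\lesssim\eps$, whence the bounds on $w$ and $N-\bar u$. The right-hand side of \eqref{eq:S2} is now $\bar S+O(\eps)$ in $H^{\sigma-4}$. As $\Pi\bar S=0$, formula \eqref{eq:proj} gives the last bound.
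\end{proof}

To isolate the wave $e^{im\theta}$, we use test functions which vary on the longer scale $1/L$. Define
\begin{gather*}
\cT_j=\big\{\chi\in C_c^\infty(\mathcal A;\mathbb C):\ \|\partial^\alpha\chi\|_{L^\infty}\le L^{|\alpha|}\text{ for }|\alpha|\le j\big\},\\
[g]_j=\sup_{y}\sup_{\chi\in\cT_j}\Big|\int g\,\chi\,e^{-im\theta}\dD x\Big| .
\end{gather*}
These seminorms are nonincreasing in $j$. We always take $j\ge j_0:=\lceil(2\sigma+1)/\gamma\rceil$, and constants may depend on $j$. Note that $L/m\le\eps L=\eps^\gamma$ and $\eps\kappa\lesssim\eps^\gamma$.

Let $g^\flat=\phi(D/L)g$, where $\phi\in C_c^\infty(\R^2)$ is real, even and equal to $1$ near the origin. The following lemma collects the rules of calculus that we need. Its last part is an elementary form of Bony's paraproduct decomposition \cite{Bony}.

\begin{lemma}\label{lem:calc}
For functions $g$, vector fields $G$ and integers $0\le k\le2\sigma$, it holds
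\begin{gather}
[g]_j\lesssim m^{-k}\|g\|_k,\label{c1}\\
[\nabla g]_{j+1}\lesssim m[g]_j,\qquad[x\cdot\nabla g]_{j+1}+[\partial_\theta g-img]_{j+1}\lesssim L[g]_j,\label{c2}\\
m[G]_{j+1}\lesssim[\dv G]_{j+1}+[\curl G]_{j+1}+L[G]_j .\label{c3}
\end{gather}
In particular, $[g]_j\lesssim\fr$ for any fixed smooth $g$. If moreover $\|g_1\|_{\sigma-4}+\|g_2\|_{\sigma-4}\lesssim1$, then
\begin{equation}\label{c4}
[g_1^\flat g_2]_j\lesssim\|g_1\|_{L^\infty}[g_2]_j,\qquad[(g_1-g_1^\flat)g_2]_j\lesssim\|g_2\|_{L^\infty}[g_1]_j+\fr .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{c1}, we integrate by parts in $\theta$ repeatedly. In each term we stop as soon as $k$ derivatives have hit $g$ or $j$ derivatives have hit $\chi$. This gives the bound $C(m^{-k}+(L/m)^j)\|g\|_k$, and $(L/m)^j\le\eps^{2\sigma+1}\lesssim m^{-2\sigma}$.

One integration by parts gives \eqref{c2}, because $x\cdot\nabla\theta=0$. It also bounds $m[G\cdot\nabla\theta]_{j+1}$ and $m[G\cdot\nabla^\perp\theta]_{j+1}$ by the right-hand side of \eqref{c3}. The components of $G$ are combinations of $G\cdot\nabla\theta$ and $G\cdot\nabla^\perp\theta$ with coefficients that are smooth on $\overline{\mathcal A}$. This proves \eqref{c3}.

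By Bernstein's inequality, $g^\flat\chi\in C\|g\|_{L^\infty}\cT_j$ whenever $\chi\in\cT_j$. This gives the first part of \eqref{c4}. For the second, we write
\[
(g_1-g_1^\flat)g_2=(g_1-g_1^\flat)(g_2-g_2^\flat)+g_1g_2^\flat-g_1^\flat g_2^\flat .
\]
The first term is $O(L^{8-2\sigma})$ in $L^1$. The second is covered by the first part. The third has seminorm at most $C[1]_j\lesssim\fr$.
\end{proof}

We measure the size of the wave by
\[
a_j(t)=[\omega]_j+[c]_j+[h]_j+[b]_j+m[u]_j+m[S]_j .
\]
The next proposition is the rigorous counterpart of \eqref{eq:formal}. Its errors are proportional to $a_j$, which will allow us to iterate.

\begin{proposition}\label{prop:ode}
Let $t_*\in[0,T]$ and $\chi_*\in\cT_{j+2}$. There is a family $\chi(t)\in C\cT_{j+2}$, with $\chi(t_*)=\chi_*$, such that the amplitudes $\hat g(t,y)=\int g\,\chi\,e^{-im\theta}\dD x$ satisfy on $[0,T]$
\begin{equation}\label{eq:ode}
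\hat\omega'\simeq\av{\hat c}-i\kappa\av{\hat h},\qquad
\hat\omega'+\eps\hat c'\simeq-\hat c,\qquad
\hat h'\simeq-\hat b,\qquad
\eps\hat b'+\hat b\simeq2\hat\omega .
\end{equation}
Here $\simeq$ denotes equality up to $O(\eps^\gamma a_j(t)+\fr)$, uniformly in $t_*$ and $\chi_*$.
\end{proposition}

\begin{proof}
Let $D_t=\partial_t+u\cdot\nabla$ and $\nabla h\wedge S=\partial_1h\,S_2-\partial_2h\,S_1$. We take the curl of \eqref{eq:u} and of the equation for $N$, and we rewrite the continuity equation and \eqref{eq:div}. This gives
\begin{equation}\label{eq:sys}
\begin{aligned}
D_t\omega&=\av c+\eps\av{\nabla h\wedge S}+\eps\av{hc}+\nu\Delta\omega,\\
D_t(\omega+\eps c)&=-c-\eps S\cdot\nabla W-\eps Wb,\\
D_th&=-b-\eps S\cdot\nabla h-\eps hb,\\
\eps D_tb+b&=2\det\nabla N-\eps^2S\cdot\nabla b-\eps^2b^2 .
\end{aligned}
\end{equation}
Call $g$ \emph{negligible} if $[g]_{j+2}\lesssim\eps^\gamma a_j+\fr$. By Lemma \ref{lem:low}, all the factors below are bounded in $H^{\sigma-4}\subset L^\infty$. Hence \eqref{c4} gives
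\begin{equation}\label{c5}
[g_1g_2]_{j+2}\lesssim\|g_1\|_{L^\infty}[g_2]_{j+2}+\|g_2\|_{L^\infty}[g_1]_{j+2}+\fr .
\end{equation}

We begin with the right-hand sides of \eqref{eq:sys}. The terms $\eps hc$, $\eps Wb$, $\eps hb$ and $\eps^2b^2$ are negligible by \eqref{c5}. For $g\in\{W,h,b\}$, we have
\[
[\eps(S-\bar S)\otimes\nabla g]_{j+2}\lesssim\eps^2m[g]_j+\eps[S]_j+\fr\lesssim\eps\kappa\,a_j+\fr .
\]
We may thus replace $S$ by $\bar S$, which equals $x$ on $\mathcal A$. Since $\nabla h\wedge x=-\partial_\theta h$ and $\eps L=\eps^\gamma$, estimate \eqref{c2} shows that $\eps S\cdot\nabla g$ and $\eps\nabla h\wedge S+i\kappa h$ are negligible.

Set $B=\nabla(N-\bar u)$. On $\mathcal A$ we have $\det\nabla N=W-1+\det B$. As $\|B\|_{L^\infty}\lesssim\eps$ and $[B]_{j+1}\lesssim a_j+\fr$, the function $\det\nabla N-\omega$ is negligible. Lastly, $[\nu\Delta\omega]_{j+2}\lesssim\nu m^2[\omega]_j$. In case (i), this is $O(\nu m^{3-\sigma})=O(\fr)$ by \eqref{c1}. In case (ii), we have $\nu m^2\lesssim\eps^\eta\kappa^2\lesssim\eps^\gamma$. So the viscous term is negligible in both cases.

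It remains to treat $D_tg$ for $g\in\{\omega,c,h,b\}$. On $\mathcal A$,
\[
D_tg=(\partial_t+\partial_\theta+w^\flat\cdot\nabla)g+(w-w^\flat)\cdot\nabla g .
\]
The last term is negligible by \eqref{c4}, because $[w]_j\lesssim a_j/m+\fr$. We define $\chi$ by
\[
(\partial_t+\partial_\theta)\chi=im\,(1+w^\flat\cdot\nabla\theta)\,\chi,\qquad\chi(t_*)=\chi_* .
\]
Thus $\chi(t)$ is a rotation of $\chi_*$ multiplied by $e^{im(t-t_*)+i\Phi}$. The real phase $\Phi$ is the time integral of $m\,w^\flat\cdot\nabla\theta$ along the rotation. Since $\|w\|_{W^{1,\infty}}\lesssim\eps$, Bernstein's inequality gives $|\partial^\alpha\Phi|\lesssim\kappa L^{|\alpha|-1}\lesssim L^{|\alpha|}$ on $\mathcal A$ for $|\alpha|\ge1$. Hence $\chi(t)\in C\cT_{j+2}$. By construction,
\[
(\partial_t+\partial_\theta+w^\flat\cdot\nabla)\big(\chi e^{-im\theta}\big)=(w^\flat\cdot\nabla\chi)\,e^{-im\theta},\qquad w^\flat\cdot\nabla\chi\in C\eps L\,\cT_{j+1}.
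\]
As $\dv w^\flat=0$, an integration by parts gives $\widehat{D_tg}\simeq\hat g'$. Testing \eqref{eq:sys} against $\chi e^{-im\theta}$ now yields \eqref{eq:ode}.
\end{proof}

System \eqref{eq:ode} has one growing mode. We estimate it backwards from time $T$, where \eqref{hyp:abs} controls it, and we estimate the other components forwards. This constrains the initial datum.

\begin{proposition}\label{prop:constraint}
Under \eqref{hyp:abs}, it holds $\displaystyle\int\omega(0)\,\zeta\,e^{-im\theta}\dD x=o(\delta)$.
\end{proposition}

\begin{proof}
Let $\lambda=e^{i\pi/4}\sqrt\kappa$ and $\mu=\frac12\operatorname{Re}\lambda=\sqrt{\kappa/8}$. We set $|g|_*=\sup_{t\leq T,\,y}e^{-\mu t}|g(t,y)|$ and $A_j=|a_j|_*$. Given $t_*$ and $\chi_*$ as in Proposition \ref{prop:ode}, define
\[
Z=2\hat\omega+\eps\av{\hat c},\qquad H=\hat h-\eps\hat b,\qquad p_\pm=Z\mp\lambda\av H .
\]
The amplitudes $\hat\omega,\hat c,\hat h,\hat b$ are $O(a_j)$, and $\eps\kappa\lesssim\eps^\gamma$. So \eqref{eq:ode} gives $Z'\simeq-i\kappa\av H$ and $H'\simeq-Z$. Since $\lambda^2=i\kappa$, it follows that
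\[
|p_\pm'\mp\lambda p_\pm|_*\lesssim\sqrt\kappa\,(\eps^\gamma A_j+\fr).
\]
Now $Z$ and $H$ are the amplitudes of $\omega+\av W$ and $h-\eps b$, which are bounded in $H^{\sigma-1}$. Hence $|p_+(T)|\lesssim\sqrt\kappa\,m^{1-\sigma}$ by \eqref{c1}. We integrate backwards from $T$ and use \eqref{eq:param}, to get
\begin{equation}\label{eq:pplus}
|p_+|_*\le e^{-\mu T}|p_+(T)|+C(\eps^\gamma A_j+\fr)\le o(\delta)+C\eps^\gamma A_j .
\end{equation}

We next bound $A_j$. By \eqref{eq:bad}, the four amplitudes are $O(\delta)$ at $t=0$. Integrating forwards gives $|p_-|_*\lesssim\sqrt\kappa\,\delta+\eps^\gamma A_j$. The same bound then holds for $Z=(p_++p_-)/2$, and for $H$ because $H'\simeq-Z$. It holds for $\hat\omega\simeq Z/2$ and $\hat h\simeq H$, and for $\hat b$ by the last equation in \eqref{eq:ode}. The first two equations give
\[
\eps\hat c'+\hat c+\av{\hat c}\simeq i\kappa\av{\hat h}.
\]
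By \eqref{eq:proj} with $\Pi=\av\cdot$, the amplitude $\hat c$ obeys the same bound multiplied by $\kappa$.

We evaluate these bounds at $t=t_*$ and take the supremum over $t_*$ and $\chi_*$. This controls the seminorms of index $j+2$ of $\omega,c,h,b$. Applying \eqref{c3} to $u$ and $S$, with $L/m\le\eps^\gamma$, we arrive at
\[
A_{j+3}\lesssim\kappa^2\delta+\kappa\,\eps^\gamma A_j .
\]
We have $A_{j_0}\lesssim1$ by \eqref{c1}, while $\kappa\eps^\gamma\lesssim\eps^{\gamma/2}$ and $\delta\gtrsim\eps^{2\sigma}$. After a number of iterations which depends only on $\sigma$ and $\gamma$, we reach an index $j$ such that $A_j\lesssim\kappa^2\delta$. For this $j$, estimate \eqref{eq:pplus} gives $p_+(0)=o(\delta)$.

Finally, take $t_*=0$ and let $\chi_*$ be a fixed small multiple of $\zeta$. At $t=0$ the functions $h$, $b$ and $c$ are constant on $\mathcal A$. Their amplitudes vanish because $\zeta$ is radial. Hence $p_+(0)=2\hat\omega(0)$, and the result follows.
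\end{proof}

\section{Proofs of Theorems \ref{th:1} and \ref{th:2}}

\begin{proof}[Proof of Theorem \ref{th:1}]
Propositions \ref{prop:sob} and \ref{prop:an} give \eqref{eq:apriori}, hence \eqref{eq:unif}. We reduce $T$ if necessary, so that $(\bar\rho,\bar u)$ is defined and uniformly bounded on $[0,T]$.

The terms $R$ and $R_Y$ are bounded in $L^2$. Testing \eqref{eq:Y} against $Y$ gives $\|Y\|_0\lesssim1+\eps^{-1}e^{-t/\eps}$. Then \eqref{eq:S} yields
\begin{equation}\label{eq:slip}
\|N-u\|_0=\eps\|S\|_0\lesssim\eps+e^{-t/(2\eps)} .
\end{equation}

To filter out the initial layer, let $\tilde u$ be the divergence free solution to
\[
\PP[(1+\rho)\tilde u]=\PP\big[u+\av{nN}\big],\qquad\text{that is,}\qquad\PP[(1+\rho)(\tilde u-u)]=\eps Y .
\]
By \eqref{eq:data:lim}, $\tilde u(0)=\bar u(0)$. By Lemma \ref{lem:coer}, $\|\tilde u\|_s\lesssim1$ and $\|\tilde u-u\|_k\lesssim\eps\|S\|_k$ for $k=0,1$. The drag cancels in the equation for the total momentum $u+\av{nN}$. Hence, for some pressure $\pi$,
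\[
\partial_t\rho+\tilde u\cdot\nabla\rho=G_1,\qquad(1+\rho)(\partial_t\tilde u+\tilde u\cdot\nabla\tilde u)+\nabla\pi=G_2,
\]
where $G_1=\dv\av{n(\tilde u-N)}$ and
\[
G_2=\nu\Delta u-G_1\tilde u+\dv\big(\tilde u\otimes\tilde u-u\otimes u+\av{n(\tilde u\otimes\tilde u-N\otimes N)}\big).
\]
Since $u,\tilde u,N,n$ are bounded in $W^{1,\infty}$, we have $\|G_1\|_0+\|G_2\|_0\lesssim\nu+\eps\|S\|_1$.

Set $z=\tilde u-\bar u$ and consider the relative energy $\mathcal H=\frac12\int\big((1+\rho)|z|^2+|\rho-\bar\rho|^2\big)\dD x$. It satisfies
\begin{align*}
\frac{\dD\mathcal H}{\dD t}={}&\int z\cdot\Big(G_2+\tfrac12G_1z-(1+\rho)\,z\cdot\nabla\bar u-(\rho-\bar\rho)(\partial_t\bar u+\bar u\cdot\nabla\bar u)\Big)\dD x\\
&+\int(\rho-\bar\rho)(G_1-z\cdot\nabla\bar\rho)\,\dD x\;\lesssim\;\mathcal H+\big(\nu+\eps\|S\|_1\big)\sqrt{\mathcal H}.
\end{align*}
As $\mathcal H(0)=0$ and $\int_0^T\|S\|_1\,\dD t\lesssim1$, Gronwall's lemma gives $\sqrt{\mathcal H}\lesssim\eps+\nu$. This proves the estimate on $\rho-\bar\rho$. The remaining estimate follows from \eqref{eq:slip} and from the identity $\iint|v-\bar u|^2f\,\dD x\,\dD v=\int\av{n|N-\bar u|^2}\,\dD x$.
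\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
Take the data \eqref{eq:bad}, and suppose that the conclusion fails for some $T>0$. By the continuation criterion, \eqref{hyp:abs} then holds along a sequence $\eps\to0$. On $\mathcal A$ we have $\omega(0)=2+\delta\,(m^{-2}\Delta\zeta-|x|^{-2}\zeta)\cos m\theta$. Therefore
\[
\int\omega(0)\,\zeta\,e^{-im\theta}\dD x=-\frac\delta2\int\frac{\zeta^2}{|x|^2}\,\dD x+O(\delta m^{-2}),
\]
which contradicts Proposition \ref{prop:constraint}.
\end{proof}

\section{Conclusion and perspectives}

We have shown that the single fluid description of a dusty incompressible flow is uniformly valid in high order Sobolev spaces exactly when $\eps/\sqrt\nu$ stays bounded. In the phenomenology of turbulence, this ratio is the Stokes number based on the Kolmogorov time. It is the quantity used in practice to decide whether such a description applies \cite{BE}. Here it emerges from smooth laminar flows.

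\medskip
The main question left open is the behavior of weak norms below the threshold. Our argument stops at about half of the derivatives because of the interaction of two high frequencies in \eqref{c4}. Going further would require following the unstable wave until it saturates, which might also describe the formation of particle clusters.

\medskip
The growth rate $\sqrt{\eps m/2}$ suggests that analyticity in Theorem \ref{th:1} could be relaxed to Gevrey regularity of order two. We have not proved this. It would also be interesting to find the threshold for a compressible gas, where the stiff forcing no longer drops out of \eqref{eq:div} and acoustic waves provide further resonances \cite{SH}.

\end{document}
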